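# The Cheeger–Müller theorem for Lipschitz manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a compact Lipschitz manifold with a bounded measurable Riemannian metric, and two unitarily flat vector bundles of the same rank over it. We define the quotient of their Ray–Singer analytic torsions and prove that it equals the quotient of their Reidemeister torsions. The manifold may have boundary and need not be triangulable. By Sullivan's theorem, the result applies to every closed topological manifold of dimension other than four. As a consequence, we obtain in every dimension an analytic proof of the topological invariance of the Reidemeister torsion of manifolds.

**Contents.** 0. Introduction. 1. Preliminaries. 2. Analytic torsion metric. References.

## 0. Introduction

Reidemeister [R] and Franz [F] attached a number to a finite complex with an acyclic unitarily flat bundle, and used it to classify lens spaces combinatorially. Its invariance under arbitrary homeomorphisms was proved much later, by Kirby and Siebenmann [KS] for manifolds and by Chapman [Cha] for finite complexes.

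Ray and Singer [RS] built an analytic counterpart from the spectrum of the Hodge Laplacian of a smooth metric. In the presence of a boundary they worked with the quotient of the torsions of two flat bundles, in which the local terms cancel.

Cheeger [Che] and Müller [Mü1] proved that the two torsions agree. Their theorem was extended to non-unitary bundles [Mü2, BZ], to manifolds with boundary [Lü, V, BM], and to certain singular spaces (see for instance [ARS]). In these works the metric is smooth, except along a singular set near which it has a prescribed form. See [Lo] for a survey.

Singer [Si] proposed to extend elliptic theory to manifolds which are not smooth. Sullivan [Su] showed that, outside dimension four, a topological manifold has an essentially unique Lipschitz structure. Teleman [T] then established Hodge theory and the signature theorem for Lipschitz manifolds, whose Riemannian metrics are only bounded and measurable. This led to an analytic proof of Novikov's theorem on rational Pontryagin classes [ST]. See also [H, Ro].

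The corresponding problem for torsion is to define the analytic torsion of a Lipschitz manifold and to identify it with the Reidemeister torsion. It meets two obstacles. First, the usual definition rests on a small time expansion of the heat trace, which is not available for measurable metrics. Second, the known proofs of the Cheeger–Müller theorem use a triangulation or a smooth structure, and a Lipschitz manifold may have neither [Ma]. To our knowledge, the problem was open even for measurable metrics on smooth manifolds.

In this paper we solve it for the quotient of two torsions. We do not define the analytic torsion of a single bundle for a measurable metric. The quotient is enough to recover the Reidemeister torsion of every acyclic unitarily flat bundle (Corollary 0.4).

We now state the results precisely.

**Admissible metrics.** A Lipschitz manifold is a topological manifold, possibly with boundary, with an atlas whose transition maps are locally bi-Lipschitz. Let $X$ be a compact Lipschitz manifold of dimension $n$. We do not assume that it is orientable.

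Let $F_+,F_-$ be flat complex vector bundles of the same rank over $X$, with flat Hermitian metrics. Let $E$ be an arbitrary flat complex vector bundle. The main case is $E=\mathbb C$.

An *admissible metric* $g$ is a family of measurable, density-valued Hermitian metrics on the bundles $\Lambda^qT^*X\otimes E$. In charts and flat frames, they are required to be locally bounded above and below by positive multiples of the Euclidean metric. A bounded, uniformly positive, measurable Riemannian metric and a Hermitian metric on $E$ give an example. No relation between different degrees $q$ is imposed.

**Analytic torsion metric.** Let $\mathcal E_\pm(X)$ be the complex of $L^2$-forms with values in $E\otimes F_\pm$, with the maximal exterior derivative $d$. In the smooth case this corresponds to absolute boundary conditions. Its Laplacian has discrete spectrum, and its cohomology is $H^\bullet(X,E\otimes F_\pm)$ (see §1.3).

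For $\operatorname{Re}z>n/2$, let $\zeta_{\pm,q}(z)=\sum\mu^{-z}$, where $\mu$ runs over the positive eigenvalues in degree $q$. Set
$$\zeta(z)=\sum_q(-1)^qq\,\big(\zeta_{+,q}(z)-\zeta_{-,q}(z)\big),$$
$$\lambda(X)=\det H^\bullet(X,E\otimes F_+)\otimes\big(\det H^\bullet(X,E\otimes F_-)\big)^{-1}.$$
Harmonic forms give the line $\lambda(X)$ a metric $|\cdot|_{L^2}$.

**Theorem 0.1.** *The function $\zeta$ extends to an entire function. The metric*
$$\|\cdot\|^{\rm an}=\exp\big(-\tfrac12\zeta'(0)\big)\,|\cdot|_{L^2}$$
*on $\lambda(X)$ is independent of the admissible metric $g$.*

**Theorem 0.2.** *Let $f:X'\to X$ be a continuous map of compact Lipschitz manifolds which is homotopic to a homeomorphism. Equip $X'$ with the pulled back bundles. Then $f^*:\lambda(X)\to\lambda(X')$ preserves $\|\cdot\|^{\rm an}$.*

**Comparison with the Reidemeister metric.** Let $I=[0,1]$. A *handle decomposition* of a compact topological manifold $M$ is a filtration
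$$\emptyset=M_0\subset M_1\subset\dots\subset M_J=M,\qquad M_j=M_{j-1}\cup h_j .$$
Here $h_j=D^k\times I^l$ is attached along $S^{k-1}\times I^l$ by the restriction of an open topological embedding $S^{k-1}\times\mathbb R^l\to\partial M_{j-1}$. Such a decomposition exists if $\dim M\geqslant6$ [KS, Essay III, §2].

The long exact sequences of the pairs $(M_j,M_{j-1})$ give
$$\lambda(M)\simeq\bigotimes_j\lambda(M_j,M_{j-1}).\tag{0.1}$$
By excision, a flat unitary isomorphism $F_-\to F_+$ over $h_j$ determines a nonzero vector in the $j$-th factor. Another choice multiplies this vector by a number of modulus one. We declare it to be a unit vector. The resulting metric on $\lambda(M)$ is the *Reidemeister metric* $\|\cdot\|^{\rm R}$ of the decomposition.

If $E=\mathbb C$ and the handles come from a smooth or PL triangulation, this is the quotient of the classical Reidemeister metrics of $F_+$ and $F_-$. For a general $X$, we use a decomposition of $X\times I^m$ and the identification $\lambda(X\times I^m)=\lambda(X)$.

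**Theorem 0.3.** *Let $X$ be a compact Lipschitz manifold. For every admissible metric, every $m\geqslant0$ and every handle decomposition of $X\times I^m$, we have*
$$\|\cdot\|^{\rm an}=\|\cdot\|^{\rm R}\quad\text{on }\lambda(X).$$

The handles are not required to be compatible with the Lipschitz structure.

For an acyclic unitarily flat bundle $F$, let $\tau(X,F)>0$ be its Reidemeister torsion. Our convention is that $\tau(X,F)^{-1}$ is the classical Reidemeister norm of $1\in\det H^\bullet(X,F)=\mathbb C$. Thus $\tau(S^1,F)=|1-w|$ for a line bundle with holonomy $w$.

**Corollary 0.4.** *Let $F$ be acyclic and unitarily flat of rank $r$. Take $E=\mathbb C$, $F_+=F$ and $F_-=\mathbb C^r$. Let $v_q$ be the $L^2$-covolume of the integral lattice in $H^q(X,\mathbb R)$. For every bounded, uniformly positive, measurable Riemannian metric,*
$$\log\tau(X,F)=\frac12\zeta'(0)+r\sum_q(-1)^q\log\frac{v_q}{|H^q(X,\mathbb Z)_{\rm tors}|}.\tag{0.2}$$
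*Moreover, $\tau(X,F)$ is invariant under homeomorphisms.*

The last assertion is known [KS, Cha]. Our proof of it is analytic in the same sense as [ST]: its main topological input is Sullivan's theorem. We use neither the topological invariance of Whitehead torsion nor the classical Cheeger–Müller theorem.

The proofs proceed as follows.

1. The complexes $\mathcal E_+(X)$ and $\mathcal E_-(X)$ are locally isomorphic. We show that their heat traces differ by $O(t^\infty)$, even after insertion of a bounded measurable endomorphism. We use the wave group as in [CGT], but no pointwise kernel estimates.
2. A change of measurable metric does not preserve the domain of the Laplacian. We therefore vary the singular values of the inverse of $d$, which acts between fixed spaces. This gives Theorem 0.1.
3. We prove a gluing formula by scaling the off-diagonal term of a Mayer–Vietoris extension to zero. Related deformations were used by Vishik [V] and Lesch [Le].
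4. Gluing, a product formula and Sullivan's theorem allow an induction on topological handles.

Comparing the two torsions one surgery at a time goes back to [Che, Mü1]. The reduction of a comparison theorem to additivity and transfer properties is the method of Igusa [I]. Puchol, Zhang and Zhu [PZZ] applied it to analytic torsion forms, and we state the gluing formula for overlapping pieces as they do.

**Notations.** We write $N$ for the operator equal to $q$ in degree $q$, and $\operatorname{Str}=\operatorname{Tr}(-1)^N$. We denote by $s_j(A)$ the singular values of a compact operator $A$, and by $\mathfrak S_p$ the Schatten class. Cutoff functions take values in $[0,1]$. Signs in isomorphisms of determinant lines are ignored, since only metrics matter.

## 1. Preliminaries

### 1.1. Determinant lines and Hilbert complexes

For a finite dimensional graded vector space $V$, set $\det V=\bigotimes_q(\Lambda^{\max}V^q)^{(-1)^q}$. If $V$ is a complex, there is a canonical isomorphism $\det V\simeq\det H(V)$. A short exact sequence $0\to C'\to C\to C''\to0$ of complexes with finite dimensional cohomology gives
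$$\det H(C)\simeq\det H(C')\otimes\det H(C'').$$
These isomorphisms are natural. They are compatible with each other and with $3\times3$ diagrams of short exact sequences [KM], [Mi, §3].

If $V$ carries a Hermitian metric, with Laplacians $\Delta_q$, then
$$|\cdot|_{\det V}=|\cdot|_{\det H(V)}\prod_q(\det{}'\Delta_q)^{(-1)^qq/2},\tag{1.1}$$
where $\det'$ is the product of the positive eigenvalues.

A *Hilbert complex* [BL] is a finitely graded Hilbert space $\mathcal E$ with a closed, densely defined operator $d$ of degree one such that $\operatorname{im}d\subset\ker d$. The operator $D=d+d^*$ is self-adjoint on $\operatorname{Dom}d\cap\operatorname{Dom}d^*$, and $D^2$ preserves the degree. We call $\mathcal E$ *$p$-summable* if $(1+D^2)^{-1/2}\in\mathfrak S_p$. Let
$$K:\operatorname{im}d\to\mathcal E/\ker d$$
be the inverse of $d$.

**Lemma 1.1.** *The complex $\mathcal E$ is $p$-summable if and only if $H(\mathcal E)=\ker d/\operatorname{im}d$ is finite dimensional and $K\in\mathfrak S_p$. In particular, summability is unchanged when the scalar product is replaced by an equivalent one.*

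*Proof.* Either condition implies that $\operatorname{im}d$ is closed. Then $\mathcal E=\ker D\oplus\operatorname{im}d\oplus\operatorname{im}d^*$ and $\ker D\simeq H(\mathcal E)$. On the last two summands, the inverse of $D^2$ is $K^*K$ and $KK^*$ respectively. ∎

### 1.2. Torsion of a matched pair

Let $X$ be a compact Lipschitz manifold.

**Definition 1.2.** A *local complex* over $X$ is a Hilbert complex $\mathcal E$, $p$-summable for some finite $p$, with a degree preserving unital $*$-representation of $C(X)$. We require that every Lipschitz function $f$ preserve $\operatorname{Dom}d$, and that $[d,f]$ extend to a bounded operator commuting with $C(X)$.

By taking adjoints, a real Lipschitz function $f$ also preserves $\operatorname{Dom}d^*$, and $[d^*,f]=-[d,f]^*$.

Let $\psi,\chi$ be Lipschitz cutoff functions with $\psi\chi=\chi$. The Leibniz rule gives $[d,\psi]\chi=(1-\psi)[d,\chi]$, and hence $[d,\psi]\chi^2=0$. The ranges of $\chi$ and $\chi^2$ have the same closure, so
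$$[d,\psi]\chi=0,\qquad[d^*,\psi]\chi=0.\tag{1.2}$$

For an open set $U\subset X$, call $\alpha\in\mathcal E$ *compactly supported in $U$* if $f\alpha=\alpha$ for some $f\in C_c(U)$. By (1.2), $d$ preserves this property. Let $\mathcal E_U$ be the closure of the space of such elements.

**Definition 1.3.** A *matched pair* consists of two local complexes $\mathcal E_\pm$, a finite open cover $(U_a)$ of $X$, and unitary $C(X)$-linear isomorphisms
$$\iota_a:\mathcal E_{-,U_a}\to\mathcal E_{+,U_a}$$
of degree zero. We require that $\iota_a$ identify the compactly supported elements of the two domains of $d$, and commute with $d$ on them. We extend $\iota_a^{\pm1}$ by zero on the orthogonal complements.

A *matched operator* between two matched pairs with the same cover is a pair $B=(B_+,B_-)$ of bounded $C(X)$-linear operators such that $B_+\iota_a=\iota_aB_-$ for all $a$.

Products and adjoints of matched operators are matched. So are continuous functions of self-adjoint matched operators.

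For a matched endomorphism $B$ of degree zero, set
$$\theta_B(t)=\operatorname{Str}\big(B_+e^{-tD_+^2}\big)-\operatorname{Str}\big(B_-e^{-tD_-^2}\big).$$

**Proposition 1.4.** *For every $k$ there is a constant $C_k$ such that*
$$|\theta_B(t)|\leqslant C_k\|B\|\,t^k\qquad\text{for }0<t\leqslant1.\tag{1.3}$$
*Consider a family of matched pairs with a fixed cover. Suppose that the $\mathfrak S_p$-norms of $(1+D_\pm^2)^{-1/2}$ are bounded, and that the norms of $[d_\pm,f]$ are bounded for each Lipschitz $f$. Then $C_k$ is uniform in the family.*

*Proof.* Choose Lipschitz cutoff functions $\varphi_a\in C_c(U_a)$ with $\sum\varphi_a^2=1$. By cyclicity of the trace,
$$\theta_B(t)=\sum_a\operatorname{Str}\big(B_+A_a(t)\big),\qquad A_a(t)=\varphi_ae^{-tD_+^2}\varphi_a-\iota_a\varphi_ae^{-tD_-^2}\varphi_a\iota_a^{-1}.$$
We fix $a$, drop it from the notation, and estimate the trace norm of $A(t)$.

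**Step 1.** We estimate the operator norm.

Fix $m\geqslant1$. Choose Lipschitz cutoff functions $\chi_0=\varphi,\chi_1,\dots,\chi_m$ in $C_c(U)$ with $\chi_{j+1}\chi_j=\chi_j$. Put $W_\pm(\tau)=e^{i\tau D_\pm}$. Duhamel's formula and (1.2) give
$$\begin{aligned}(1-\chi_{j+1})W_-(\tau)\varphi&=[W_-(\tau),\chi_{j+1}]\varphi\\&=i\int_0^\tau W_-(\tau-\sigma)[D_-,\chi_{j+1}](1-\chi_j)W_-(\sigma)\varphi\,d\sigma.\end{aligned}$$
By induction on $j$,
$$\|(1-\chi_j)W_-(\tau)\varphi\|\leqslant C|\tau|^j\qquad\text{for all }\tau\in\mathbb R.\tag{1.4}$$

Let $L=\iota\chi_m$. Both $L$ and $L^*=\iota^{-1}\chi_m$ respect the domains of $d$, and
$$d_+L-Ld_-=\iota[d_-,\chi_m],\qquad d_-L^*-L^*d_+=\iota^{-1}[d_+,\chi_m].$$
The adjoint of the second identity shows that $L$ also respects the domains of $d^*$. Thus
$$R:=D_+L-LD_-=\iota[d_-,\chi_m]-[d_+,\chi_m]^*\iota$$
is bounded. By (1.2), $R\chi_{m-1}=0$. Therefore
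$$\big(W_+(\tau)L-LW_-(\tau)\big)\varphi=i\int_0^\tau W_+(\tau-\sigma)R(1-\chi_{m-1})W_-(\sigma)\varphi\,d\sigma.$$
By (1.4), this operator has norm at most $C|\tau|^m$.

Now use
$$A(t)=\varphi\big(e^{-tD_+^2}L-Le^{-tD_-^2}\big)\varphi\iota^{-1},\qquad e^{-tD_\pm^2}=\int_{\mathbb R}\frac{e^{-\tau^2/4t}}{\sqrt{4\pi t}}\,W_\pm(\tau)\,d\tau.$$
We obtain $\|A(t)\|\leqslant Ct^{m/2}$.

**Step 2.** We pass to the trace norm.

The inequality for singular values of a sum gives
$$s_{2j-1}(A(t))\leqslant s_j\big(e^{-tD_+^2}\big)+s_j\big(e^{-tD_-^2}\big).$$
Hence, for $t\leqslant1$,
$$\sum_js_j(A(t))^{1/2}\leqslant2\sum_\pm\operatorname{Tr}e^{-tD_\pm^2/2}\leqslant Ct^{-p/2}.$$
It follows that
$$\|A(t)\|_{\mathfrak S_1}\leqslant\|A(t)\|^{1/2}\sum_js_j(A(t))^{1/2}\leqslant Ct^{m/4-p/2}.$$
Since $m$ is arbitrary, (1.3) follows. The constants involve only the quantities listed in the statement. ∎

Let $P_\pm$ be the orthogonal projection onto $\ker D_\pm$. For $\operatorname{Re}z>p/2$, set
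$$\zeta_B(z)=\sum_\pm\pm\operatorname{Str}\big(B_\pm(D_\pm^2)^{-z}(1-P_\pm)\big),\qquad b_B=\sum_\pm\pm\operatorname{Str}(B_\pm P_\pm).$$
The Mellin transform gives
$$\Gamma(z)\zeta_B(z)=\int_0^1t^{z-1}\theta_B(t)\,dt-\frac{b_B}z+\int_1^\infty t^{z-1}\big(\theta_B(t)-b_B\big)\,dt.\tag{1.5}$$
Both integrals are entire in $z$, the first by Proposition 1.4. Therefore
$$\zeta_B\text{ is entire},\qquad\zeta_B(0)=-b_B.\tag{1.6}$$
For $B=1$, the function $\theta_B$ is constant and equal to the difference of the Euler characteristics. Proposition 1.4 then gives
$$\chi(\mathcal E_+)=\chi(\mathcal E_-).\tag{1.7}$$

**Definition 1.5.** For a matched pair $\mathcal E$, we equip
$$\lambda(\mathcal E)=\det H(\mathcal E_+)\otimes\big(\det H(\mathcal E_-)\big)^{-1}$$
with the metric $\|\cdot\|=\exp\big(-\frac12\zeta_N'(0)\big)\,|\cdot|_{L^2}$. Here $|\cdot|_{L^2}$ is induced by $H(\mathcal E_\pm)\simeq\ker D_\pm$.

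This metric depends only on the two Hilbert complexes, and not on the cover or the maps $\iota_a$.

**Theorem 1.6.** *Let $\Phi:\mathcal E\to\mathcal E'$ be an invertible matched operator of degree zero which identifies the domains of $d$ and commutes with $d$. Then $\Phi$ induces an isometry $\lambda(\mathcal E)\to\lambda(\mathcal E')$.*

*Proof.* Put $B=\log(\Phi^*\Phi)$ and $\langle\cdot,\cdot\rangle_s=\langle e^{sB}\cdot,\cdot\rangle$ for $s\in[0,1]$. For each of these products, $\mathcal E$ is a matched pair and $B$ is a self-adjoint matched operator. For $s=1$, the map $\Phi$ is unitary. We must show that the metrics $\|\cdot\|_0$ and $\|\cdot\|_1$ on $\lambda(\mathcal E)$ agree.

**Step 1.** We vary quotient norms.

Let $Z\subset\mathcal E_\pm^q$ be a closed subspace, and let $\Pi$ be the orthogonal projection onto it for $s=0$. The representative of a class $[\alpha]\in\mathcal E_\pm^q/Z$ which is $s$-orthogonal to $Z$ is
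$$\alpha_s=\alpha-(\Pi e^{sB}|_Z)^{-1}\Pi e^{sB}\alpha.$$
So the quotient scalar product is analytic in $s$, in operator norm. Since $\partial_s\alpha_s\in Z$,
$$\partial_s\|[\alpha]\|_s^2=\langle B\alpha_s,\alpha_s\rangle_s.\tag{1.8}$$
Taking $Z=\operatorname{im}d$ and $\alpha$ closed, we get
$$\partial_s\log|\cdot|_{L^2,s}=\tfrac12\,b_B(s).\tag{1.9}$$

**Step 2.** We vary the positive eigenvalues.

Fix one of the two complexes. Let $\mu_{q,1}(s)\leqslant\mu_{q,2}(s)\leqslant\cdots$ be the positive eigenvalues of $d^*d$ in degree $q$. Their inverses are the eigenvalues of the compact form $\|K\beta\|_s^2$ with respect to $\|\beta\|_s^2$. Both forms live on the fixed space $\operatorname{im}d\cap\mathcal E^{q+1}$. The min-max principle gives
$$|\log\mu_{q,j}(s)-\log\mu_{q,j}(s')|\leqslant2\|B\|\,|s-s'|.\tag{1.10}$$

Both forms are bounded and analytic in $s$, so first order perturbation theory applies to each eigenvalue [Ka, Ch. VII]. Fix an $s$ at which all the $\mu_{q,j}$ are differentiable. By (1.10), almost every $s$ has this property.

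Let $(\alpha_i)$ be an orthonormal basis of the eigenspace of $d^*d$ in degree $q$ with eigenvalue $\mu>0$, and let $\beta_i=\mu^{-1/2}d\alpha_i$. By (1.8) with $Z=\ker d$,
$$\sum_{j:\ \mu_{q,j}(s)=\mu}\partial_s\log\mu_{q,j}=\sum_i\big(\langle B\beta_i,\beta_i\rangle_s-\langle B\alpha_i,\alpha_i\rangle_s\big).\tag{1.11}$$

Each $\mu_{q,j}$ occurs in the spectrum of $D^2$ in degrees $q$ and $q+1$. Hence
$$\operatorname{Str}\big(N(D^2)^{-z}(1-P)\big)=\sum_{q,j}(-1)^{q+1}\mu_{q,j}^{-z}.$$
For $\operatorname{Re}z>p/2$, (1.10) shows that this sum is Lipschitz in $s$ and may be differentiated term by term. As $q$ and $\mu$ vary, the $\alpha_i$ and $\beta_i$ form an orthonormal basis of $(\ker D)^\perp$. So (1.11) gives $\partial_s\zeta_N=-z\zeta_B$ almost everywhere, and
$$\zeta_N(z,1)-\zeta_N(z,0)=-z\int_0^1\zeta_B(z,s)\,ds.\tag{1.12}$$

**Step 3.** We continue (1.12) to $z=0$.

The norms $\|\cdot\|_s$ on $\mathcal E_\pm$ are uniformly equivalent. Together with (1.10), this shows that Proposition 1.4 holds uniformly in $s$, and that the positive eigenvalues are bounded away from zero. By (1.5), $\zeta_B(z,s)$ is then bounded on compact sets of $z$, uniformly in $s$. Both sides of (1.12) are therefore entire.

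Differentiating at $z=0$ and using (1.6), we find
$$\zeta_N'(0,1)-\zeta_N'(0,0)=\int_0^1b_B(s)\,ds.$$
In Definition 1.5, this cancels the variation (1.9). ∎

Now let $\mathcal E',\mathcal E''$ be matched pairs with the same cover. Let $\kappa:\mathcal E''\to\mathcal E'$ be a matched operator of degree one. Assume that it maps $\operatorname{Dom}d''$ into $\operatorname{Dom}d'$, and that $d'\kappa+\kappa d''=0$. For $u\in[0,1]$, let $\mathcal E_u$ be the orthogonal sum $\mathcal E'\oplus\mathcal E''$ with differential
$$d_u(\alpha,\beta)=(d'\alpha+u\kappa\beta,\ d''\beta).$$
We have
$$D_u=D_0+u(\kappa+\kappa^*),\qquad[d_u,f]=[d_0,f].\tag{1.13}$$
So the $\mathcal E_u$ are matched pairs, and Proposition 1.4 holds uniformly in $u$. The exact sequence $0\to\mathcal E'\to\mathcal E_u\to\mathcal E''\to0$ gives
$$\lambda(\mathcal E_u)\simeq\lambda(\mathcal E')\otimes\lambda(\mathcal E'').\tag{1.14}$$

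**Theorem 1.7.** *The isomorphism (1.14) is an isometry.*

*Proof.* Let $\|\cdot\|_u$ be the metric of $\lambda(\mathcal E_u)$, transported to the right hand side of (1.14). For $u=0$ it is the product metric.

**Step 1.** We show that $\|\cdot\|_u$ is constant for $u>0$.

The map $(\alpha,\beta)\mapsto(\alpha,u^{-1}\beta)$ is an isomorphism $\mathcal E_1\to\mathcal E_u$ to which Theorem 1.6 applies. It acts as the identity on $\mathcal E'$ and as $u^{-1}$ on $\mathcal E''$. By (1.7), it acts as the identity on $\lambda(\mathcal E')\otimes\lambda(\mathcal E'')$. Hence $\|\cdot\|_u=\|\cdot\|_1$.

It remains to prove continuity at $u=0$. Choose $c>0$ such that $D_{0,\pm}^2$ has no eigenvalue in $(0,2c]$. Let $P_u$ be the spectral projection of $D_u^2$ for $[0,c]$, and let $V_u$ be its image. We omit the signs $\pm$.

The space $V_u$ is a finite dimensional subcomplex whose orthogonal complement is acyclic. By (1.13), $P_u\to P_0$ in norm. Let $\zeta_u^>$ be the part of $\zeta_N$ given by the eigenvalues greater than $c$. By (1.1),
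$$\|\cdot\|_u=\exp\big(-\tfrac12(\zeta_u^>)'(0)\big)\ |\cdot|_{\det V_{u,+}\otimes(\det V_{u,-})^{-1}}.\tag{1.15}$$

**Step 2.** We treat the first factor of (1.15).

Split $\theta_N=\theta_u^\leqslant+\theta_u^>$ according to the same cutoff. Then
$$\Gamma(z)\zeta_u^>(z)=\int_0^1t^{z-1}\theta_N\,dt-\int_0^1t^{z-1}\theta_u^\leqslant\,dt+\int_1^\infty t^{z-1}\theta_u^>\,dt.$$
By (1.13) and the min-max principle, the square roots of the ordered eigenvalues in each degree move by $O(u)$, uniformly in the eigenvalue. The three integrands therefore converge pointwise as $u\to0$.

In the first integral, Proposition 1.4 allows dominated convergence, locally uniformly in $z$. In the third, the lower bound $c$ on the eigenvalues does the same. The second involves a fixed finite number of exponentials, and it is continued by their Taylor series. Hence $(\zeta_u^>)'(0)\to(\zeta_0^>)'(0)$.

**Step 3.** We treat the second factor of (1.15).

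Let $\mathcal H'=\ker D'$ and $\mathcal H''=\ker D''$, so that $V_0=\mathcal H'\oplus\mathcal H''$. For $\beta\in\mathcal H''$, the element $\kappa\beta$ is closed. Write $\kappa\beta=P'\kappa\beta+d'\gamma\beta$, with $\gamma$ linear. Define
$$j_u:V_0\to\mathcal E_u,\qquad j_u(\alpha,\beta)=(\alpha-u\gamma\beta,\ \beta).$$
Then $d_uj_u(\alpha,\beta)=(uP'\kappa\beta,0)$, so $j_u(V_0)$ is a subcomplex.

The sequence
$$0\to\mathcal H'\to j_u(V_0)\to\mathcal H''\to0$$
maps to $0\to\mathcal E'\to\mathcal E_u\to\mathcal E''\to0$. The outer maps are quasi-isomorphisms, and hence so is the middle one. Consequently (1.14) is given, for each sign, by
$$\det H(\mathcal E_u)\simeq\det j_u(V_0)\simeq\det\mathcal H'\otimes\det\mathcal H''.$$

The chain map $P_u:j_u(V_0)\to V_u$ induces the identity of $H(\mathcal E_u)$. As $u\to0$, the map $P_uj_u$ tends to the inclusion of $V_0$, and $\dim V_u=\dim V_0$. Thus $P_uj_u:V_0\to V_u$ is a linear isomorphism for small $u$, and the norm of its determinant tends to one. The second factor of (1.15) therefore tends to its value at $u=0$. ∎

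### 1.3. Forms on a Lipschitz manifold

A locally bi-Lipschitz map preserves null sets. It is differentiable almost everywhere, and its differential and the inverse of its differential are locally bounded. So $L^2$-forms with values in a flat bundle $V$ are well defined on a compact Lipschitz manifold $X$. We denote their space by $\mathcal E(X,V)$.

A form $\alpha$ lies in $\operatorname{Dom}d$ if its distributional exterior derivative, computed in charts of $X\setminus\partial X$, belongs to $\mathcal E(X,V)$. This derivative commutes with bi-Lipschitz changes of coordinates [T, §1]. We obtain a Hilbert complex. Lipschitz functions preserve $\operatorname{Dom}d$, and $[d,f]=df\wedge$.

**Lemma 1.8.** *Give $X\times I$ the product metric, and let $y$ be the coordinate on $I$. Then $\mathcal E(X\times I,V)$ is the orthogonal Hilbert sum of $\mathcal E(X,V)$ and the subcomplexes*
$$\mathcal C_j=\{\alpha\cos(\pi jy)+dy\wedge\beta\,\sin(\pi jy)\ :\ \alpha,\beta\in\mathcal E(X,V)\},\qquad j\geqslant1.$$
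*The Laplacian of $\mathcal C_j$ acts on both $\alpha$ and $\beta$ as $D^2+\pi^2j^2$.*

*Proof.* The decomposition of Hilbert spaces is the Fourier expansion in $y$. In the sense of distributions,
$$d(a+dy\wedge b)=d_Xa+dy\wedge(\partial_ya-d_Xb).$$
Test the first component against test forms on $X$ multiplied by $\cos(\pi jy)$, and the second against test forms multiplied by $\sin(\pi jy)$. This is legitimate because $\partial_y$ falls only on the sines, which belong to $H_0^1(I)$.

We find that the Fourier components of an element of $\operatorname{Dom}d$ lie in $\operatorname{Dom}d_X$, and that $d$ acts on $\mathcal C_j$ by
$$(\alpha,\beta)\mapsto(d_X\alpha,\ -\pi j\alpha-d_X\beta).$$
Conversely, finite sums of such components lie in $\operatorname{Dom}d$, and $d$ is closed. So $d$ is the Hilbert sum of these operators. The formula for the Laplacian follows. ∎

The next result goes back to Teleman [T] and Hilsum [H]. We give a proof which covers boundaries and all admissible metrics.

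**Proposition 1.9.** *The complex $\mathcal E(X,V)$ is a local complex, $p$-summable for every $p>n$. Its cohomology is naturally isomorphic to $H^\bullet(X,V)$.*

*Proof.* First let $X=I^n$ with the Euclidean metric. Applying Lemma 1.8 $n$ times gives an eigenbasis with eigenvalues $\pi^2(j_1^2+\dots+j_n^2)$, each multi-index occurring a bounded number of times. The kernel consists of the constants. So the complex is $p$-summable for $p>n$. The operator $Q=d^*D^{-2}(1-P)$ lies in $\mathfrak S_p$ and satisfies $dQ+Qd=1-P$ on $\operatorname{Dom}d$.

In general, every point has arbitrarily small closed neighborhoods which are bi-Lipschitz homeomorphic to $I^n$. The germs of elements of $\operatorname{Dom}d$ therefore form a resolution of the sheaf of flat sections of $V$. It is fine, by Lipschitz partitions of unity. This proves the assertion on cohomology.

Choose finitely many such neighborhoods, and Lipschitz cutoff functions $\varphi_a$ supported in their interiors relative to $X$, with $\sum\varphi_a^2=1$. Transport the operators of the cube to operators $Q_a,P_a$ on these neighborhoods, and put $Q=\sum\varphi_aQ_a\varphi_a$. On $\operatorname{Dom}d$ we have $dQ+Qd=1-S$, where
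$$S=\sum_a\big(\varphi_aP_a\varphi_a-[d,\varphi_a]Q_a\varphi_a+\varphi_aQ_a[d,\varphi_a]\big)\in\mathfrak S_p.$$
On $\ker d$, the operator $dQ=1-S$ is Fredholm. So $\operatorname{im}d$ is closed and of finite codimension in $\ker d$, and $K$ is bounded. For $\beta\in\operatorname{im}d$,
$$K\beta=[Q\beta]+KS\beta.$$
Hence $K\in\mathfrak S_p$, and Lemma 1.1 applies. ∎

### 1.4. Lipschitz structures on topological manifolds

We use the following results.

**Theorem 1.10** (Sullivan [Su]; Tukia and Väisälä [TV, §4], including the case with boundary). *Let $n\geqslant5$. If $n=5$, assume that the manifolds below have no boundary.*

1. *Every topological $n$-manifold has a Lipschitz structure.*
2. *Let $f:X\to Y$ be a homeomorphism of Lipschitz $n$-manifolds, not necessarily compact. Fix a distance on $Y$ and a continuous function $\varepsilon:X\to(0,\infty)$. There is a locally bi-Lipschitz homeomorphism $f':X\to Y$ such that $\operatorname{dist}(f(x),f'(x))<\varepsilon(x)$ for all $x$.*

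**Theorem 1.11.**

1. *The boundary of a Lipschitz manifold has a locally bi-Lipschitz collar* [LV, §7].
2. *A self-homeomorphism of a closed topological manifold which is sufficiently close to the identity is isotopic to the identity* [EK].

## 2. Analytic torsion metric

### 2.1. Construction

We return to the data $X,E,F_\pm,g$ of the introduction, so that $\mathcal E_\pm(X)=\mathcal E(X,E\otimes F_\pm)$.

Choose a finite open cover of $X$ with a flat unitary isomorphism $F_-\to F_+$ over each member. These isomorphisms act on forms and commute with $d$. By Proposition 1.9, $\mathcal E(X)=(\mathcal E_+(X),\mathcal E_-(X))$ is a matched pair. Every bounded measurable endomorphism of $\Lambda^\bullet T^*X\otimes E$, tensored with the identity of $F_\pm$, is a matched operator.

*Proof of Theorem 0.1.* We have $\zeta=\zeta_N$, which is entire by (1.6). The metric $\|\cdot\|^{\rm an}$ is that of Definition 1.5. For two admissible metrics, the identity is an invertible matched operator between the two matched pairs. Theorem 1.6 shows that they give the same metric on $\lambda(X)$. ∎

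We record two consequences.

**Proposition 2.1.**

1. *A continuous map $f:X'\to X$ homotopic to a bi-Lipschitz homeomorphism induces an isometry $f^*:\lambda(X)\to\lambda(X')$.*
2. *A flat unitary isomorphism $F_-\to F_+$ over all of $X$ determines a unit vector of $\lambda(X)$.*

*Proof.* If $f$ is a bi-Lipschitz homeomorphism, then $f^*g$ is admissible and $f^*$ is a unitary isomorphism of Hilbert complexes. Theorem 0.1 gives (1) in this case. A homotopy between two maps gives, by parallel transport, flat isomorphisms between the pulled back bundles. They are unitary for $F_\pm$, and they intertwine the induced maps on cohomology. This proves (1) in general.

In (2), the complexes $\mathcal E_\pm(X)$ are unitarily isomorphic. So $\zeta=0$, and the vector has $L^2$-norm one. ∎

### 2.2. Additivity

Let $X_1,X_2\subset X$ be closed subsets whose interiors relative to $X$ cover $X$. Put $X_3=X_1\cap X_2$. Assume that $X_1,X_2,X_3$ are Lipschitz $n$-manifolds for the structure induced from $X$. The Mayer–Vietoris sequence gives
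$$\lambda(X_1)\otimes\lambda(X_2)\simeq\lambda(X)\otimes\lambda(X_3).\tag{2.1}$$

**Theorem 2.2.** *The isomorphism (2.1) preserves the metrics $\|\cdot\|^{\rm an}$.*

*Proof.* Restrict $g$ to the $X_i$, and regard all four pairs of complexes as matched pairs over $X$. Choose Lipschitz cutoff functions with $\rho_1+\rho_2=1$, where $\rho_i$ is supported in the relative interior of $X_i$. Define
$$\Phi:\mathcal E(X)\oplus\mathcal E(X_3)\to\mathcal E(X_1)\oplus\mathcal E(X_2),\qquad\Phi(\alpha,\beta)=(\alpha+\rho_2\beta,\ \alpha-\rho_1\beta).$$
Restrictions and extensions by zero are understood. This is a matched operator, with inverse
$$(\alpha_1,\alpha_2)\mapsto(\rho_1\alpha_1+\rho_2\alpha_2,\ \alpha_1-\alpha_2).$$

Near the support of $\rho_1$ we have $X_1=X$ and $X_3=X_2$, and symmetrically for $\rho_2$. So $\Phi$ and $\Phi^{-1}$ preserve the domains of $d$. Since $d\rho_1=-d\rho_2$,
$$\Phi^{-1}d\,\Phi(\alpha,\beta)=(d\alpha+d\rho_2\wedge\beta,\ d\beta).$$

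Thus $\Phi$ identifies the Mayer–Vietoris sequence
$$0\to\mathcal E(X)\to\mathcal E(X_1)\oplus\mathcal E(X_2)\to\mathcal E(X_3)\to0$$
with the extension of Theorem 1.7 for $\kappa=d\rho_2\wedge$ and $u=1$. The conditions on $\kappa$ follow from $d^2=0$. Theorems 1.6 and 1.7 give the result. ∎

### 2.3. Transfer

**Theorem 2.3.** *The pull-back $\lambda(X)\to\lambda(X\times I^m)$ preserves $\|\cdot\|^{\rm an}$.*

*Proof.* We may take $m=1$ and use the product metric. By Lemma 1.8, the harmonic forms on $X\times I$ are the pull-backs of those on $X$, and they have the same norms.

For $j\geqslant1$, the summand $\mathcal C_j$ contributes to $\operatorname{Str}(Ne^{-tD^2})$ the amount
$$e^{-t\pi^2j^2}\sum_q\big((-1)^qq+(-1)^{q+1}(q+1)\big)\operatorname{Tr}\big(e^{-tD^2}\big|_{\mathcal E^q_\pm(X)}\big)=-e^{-t\pi^2j^2}\chi(\mathcal E_\pm(X)).$$
By (1.7), this is the same for the two signs. Hence $X$ and $X\times I$ have the same function $\zeta$. ∎

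### 2.4. Proofs of Theorems 0.2, 0.3 and Corollary 0.4

*Proof of Theorem 0.2.* By Theorem 2.3, we may replace $f$ by $f\times\operatorname{Id}_{I^6}$. Sufficiently close maps into a compact manifold are homotopic. So, by Theorem 1.10(2), $f$ is now homotopic to a bi-Lipschitz homeomorphism. Proposition 2.1(1) applies. ∎

Let $M$ be a compact topological manifold of dimension at least six, with bundles $E,F_\pm$. By Theorem 1.10(1) it has a Lipschitz structure. By Theorem 0.2, the metric $\|\cdot\|^{\rm an}$ on $\lambda(M)$ does not depend on that structure. We are therefore free to choose a new Lipschitz structure each time a handle is attached.

*Proof of Theorem 0.3.* Multiplying all handles by $I^6$ does not change $\|\cdot\|^{\rm R}$. By Theorem 2.3, it suffices to treat a handle decomposition $(M_j)$ of a manifold of dimension at least six.

We show by induction on $j$ that the two metrics agree on $\lambda(M_j)$. This is clear for $M_0=\emptyset$. For the inductive step, write $W=M_{j-1}$ and $M=M_j=W\cup(D^k\times I^l)$. Let
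$$\phi:S^{k-1}\times\mathbb R^l\to\partial W$$
be the attaching embedding. We must show that
$$\lambda(M)\simeq\lambda(W)\otimes\lambda(M,W)\tag{2.2}$$
is an isometry. Here the first two lines carry $\|\cdot\|^{\rm an}$, and the third carries the metric defined after (0.1).

If $k=0$, the union is disjoint and the claim follows from Proposition 2.1(2). Assume that $k\geqslant1$.

**Step 1.** We choose a Lipschitz structure on $W$ for which $\phi$ is locally bi-Lipschitz.

Start with any Lipschitz structure. The image $O$ of $\phi$ is open in $\partial W$, so it is a Lipschitz manifold without boundary of dimension at least five. By Theorem 1.10(2), for any $\varepsilon>0$ there is a locally bi-Lipschitz homeomorphism $\psi:S^{k-1}\times\mathbb R^l\to O$ with
$$\operatorname{dist}(\psi(x),\phi(x))<\min\big\{\varepsilon,\ \operatorname{dist}(\phi(x),\partial W\setminus O)\big\}.$$

Extend $\psi\phi^{-1}$ by the identity outside $O$. The extension is a continuous bijection of the compact manifold $\partial W$, hence a homeomorphism, and it is $\varepsilon$-close to the identity. For small $\varepsilon$ it is isotopic to the identity, by Theorem 1.11(2). Using a collar, extend it to a homeomorphism $G$ of $W$.

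Since $G\phi=\psi$, the Lipschitz structure pulled back by $G$ has the required property.

**Step 2.** We cover $M$ by two Lipschitz submanifolds.

Take a collar of $\partial W$ as in Theorem 1.11(1), with coordinate $t\in(-1,0]$. On the handle, put $t=1-|x|$ for $x\in D^k$. A neighborhood of the attaching region in $M$ is then identified with
$$S^{k-1}\times\Big(\mathbb R^l\times(-1,0]\ \cup\ I^l\times[0,1)\Big).\tag{2.3}$$
This is the product of a sphere and a PL manifold. Its Lipschitz structure agrees with those of $W$ and of the handle. Together they define a Lipschitz structure on $M$.

Set
$$X_2=D^k\times I^l,\qquad X_3=\{\tfrac12\leqslant|x|\leqslant1\}\times I^l,\qquad X_1=W\cup X_3.$$
These subsets of $M$ satisfy the assumptions of §2.2.

In the model (2.3), $X_1$ is obtained from $W$ by adding the box $I^l\times[0,\frac12]$ to the second factor along one face. There is a homeomorphism
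$$\mathbb R^l\times(-1,0]\ \cup\ I^l\times[0,\tfrac12]\ \longrightarrow\ \mathbb R^l\times(-1,0]$$
which is the identity outside a compact set. The target is convex, so this homeomorphism is linearly homotopic to the retraction $t\mapsto\min(t,0)$. Hence the inclusion $W\subset X_1$ is homotopic to a homeomorphism. By Theorem 0.2, the restriction
$$\lambda(X_1)\to\lambda(W)\tag{2.4}$$
is an isometry.

**Step 3.** We apply additivity.

Fix a flat unitary isomorphism $F_-\to F_+$ over $X_2$. It determines vectors
$$e_2\in\lambda(X_2),\qquad e_3\in\lambda(X_3),\qquad e\in\lambda(X_2,X_3)\simeq\lambda(M,X_1)\simeq\lambda(M,W).$$
The vectors $e_2$ and $e_3$ have analytic norm one, by Proposition 2.1(2). The vector $e$ has norm one by definition. By naturality, $e_2=e_3\otimes e$ under
$$\lambda(X_2)\simeq\lambda(X_3)\otimes\lambda(X_2,X_3).\tag{2.5}$$
So (2.5) is an isometry.

The Mayer–Vietoris sequence of cochain complexes contains the sequence of the pair $(X_2,X_3)$. The quotient is the identity map of the cochains of $X_1$. By the compatibility recalled in §1.1, the isomorphism (2.2) is therefore obtained from (2.1), (2.4) and (2.5) by cancelling $\lambda(X_3)$. These three are isometries, the first by Theorem 2.2. Hence so is (2.2). ∎

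*Proof of Corollary 0.4.* Let $e_{\mathbb Z}\in\det H^\bullet(X,\mathbb C)$ be the vector given by bases of the integral cohomology modulo torsion. By definition,
$$|e_{\mathbb Z}|_{L^2}=\prod_qv_q^{(-1)^q}.$$
The integral cochain complex of a handle decomposition is a direct sum of shifted complexes $\mathbb Z$ and $\mathbb Z\xrightarrow{a}\mathbb Z$ with $a\neq0$. So the classical Reidemeister norm of $e_{\mathbb Z}$ is
$$\prod_q|H^q(X,\mathbb Z)_{\rm tors}|^{(-1)^q}.\tag{2.6}$$
Evaluating both metrics of Theorem 0.3 on $1\otimes e_{\mathbb Z}^{-r}\in\lambda(X)$ gives (0.2).

A homeomorphism preserves this vector up to sign, and it preserves the number (2.6). By Theorems 0.2 and 0.3, it also preserves $\|\cdot\|^{\rm R}$. It therefore preserves $\tau(X,F)$. ∎
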